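\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Cpq}{\mathcal C_{p,q}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}

\title{Sharp inverse theorems for polynomial approximation with doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a doubling weight on $[-1,1]$ and let $w_n$ be its average at the scale $n^{-1}\sqrt{1-x^2}+n^{-2}$. For each $w$, $0<p\le\infty$ and $r\in\N$, we find all $\alpha>0$ for which
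\[\tag{$*$}
E_n(f)_{p,w_n}=O(n^{-\alpha})\iff\omega_\varphi^r(f,1/n)_{p,w_n}=O(n^{-\alpha}).
\]
If $p<\infty$, the exact range is $\alpha<r$ for every weight; Kopotun had obtained $\alpha<r-1/p$. If $p=\infty$, we give a necessary and sufficient condition on $w$, which all doubling weights satisfy precisely when $\alpha\le r-1$.

The underlying inverse inequalities are sharp for each weight. For $p<\infty$, the exponents $q$ for which the Stechkin--Timan inequality holds for all $r$ are characterized by a Carleson type condition. The best exponent is $\min\{p,2\}$ for $A_\infty$ weights and $\min\{p,1\}$ for the class of all doubling weights. For $p=\infty$, we find the order of the largest modulus compatible with given errors of approximation. Matching direct and inverse theorems with $w$ in place of $w_n$ are also proved.
\end{abstract}

\section{Introduction and main results}

For a weight $v$, write $\norm{f}{L_p(I),v}:=(\int_I|f|^pv)^{1/p}$ if $0<p<\infty$, and $\norm{f}{L_\infty(I),v}:=\norm{fv}{L_\infty(I)}$. For $I=[-1,1]$ we shorten this to $\norm{f}{p,v}$. Everywhere below, $w$ is a doubling weight. This means that $w\ge0$ is integrable, vanishes outside $[-1,1]$, has positive integral, and satisfies $w(2I)\le Lw(I)$ for all intervals $I\subset[-1,1]$. Here $w(I):=\int_Iw$, and $2I$ is the concentric double of $I$. Put
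\[
\varphi(x):=\sqrt{1-x^2},\quad \rho_n(x):=\frac{\varphi(x)}n+\frac1{n^2},\quad
w_n(x):=\frac1{\rho_n(x)}\int_{x-\rho_n(x)}^{x+\rho_n(x)}w .
\]
Let $\Pi_n$ be the space of polynomials of degree less than $n$, and let
\[
E_n(f)_{p,v}:=\inf_{P\in\Pi_n}\norm{f-P}{p,v},\qquad
\omega_\varphi^r(f,t)_{p,v}:=\sup_{0<h\le t}\norm{\Delta^r_{h\varphi(\cdot)}(f,\cdot)}{p,v}.
\]
The $r$th symmetric difference $\Delta_h^r(f,x)$ is taken to be zero unless $x\pm rh/2\in[-1,1]$. With $p$, $r$ and $w$ fixed, we abbreviate
\[
\E_n(f):=E_n(f)_{p,w_n},\qquad \omega_n(f):=\omega_\varphi^r(f,1/n)_{p,w_n},\qquad \bar p:=\min\{p,1\}.
\]
Positive constants $c$ may depend on $w$ and on fixed parameters such as $p,q,r$, but not on functions, degrees, points or intervals. We write $A\sim B$ if $A\le cB$ and $B\le cA$.

Mastroianni and Totik \cite{mt01} began the study of the equivalence
\begin{equation}\label{equiv}
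\E_n(f)=O(n^{-\alpha})\iff\omega_n(f)=O(n^{-\alpha}).
\end{equation}
They proved it for $p=\infty$ and $\alpha<r-2$, and showed that it can fail for $p=\infty$ and $\alpha<r=1$. Our starting point is the following result of Kopotun \cite[Theorem 5.3 and Section 7]{k1}.

\begin{theorema}\label{thmA}
Let $r\in\N$, $0<p\le\infty$ and $f\in L_p[-1,1]$. Then $\omega_n(f)\le c\norm{f}{p,w_n}$ for all $n$, and for $n\ge r$ there is $P\in\Pi_n$ with
\[
\norm{f-P}{p,w_n}+\norm{\rho_n^rP^{(r)}}{p,w_n}\le c\,\omega_n(f).
\]
Moreover, \eqref{equiv} holds for $0<\alpha<r-1/p$ if $p<\infty$, and for $0<\alpha<r-1$ if $p=\infty$.
\end{theorema}

We determine the exact range for each weight.

\begin{theorem}\label{main}
Let $w$ be a doubling weight, $r\in\N$ and $\alpha>0$.

{\rm(a)} If $0<p<\infty$, then \eqref{equiv} holds for all $f\in L_p[-1,1]$ if and only if $\alpha<r$.

{\rm(b)} Let $p=\infty$ and $V_n(x):=\rho_n(x)^r\max_{1\le k\le n}k^\alpha w_k(x)$. Then \eqref{equiv} holds for all $f\in L_\infty[-1,1]$ if and only if there are $C,\epsilon>0$ such that
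\begin{equation}\label{crit}
V_n(x)\le C(m/n)^\epsilon V_m(x),\qquad 1\le m\le n,\quad |x|\le1.
\end{equation}
This is true for $\alpha<r-1+\eta$ with some $\eta=\eta(L)>0$, and false for $\alpha\ge r$. It is true for all doubling weights if and only if $\alpha\le r-1$.
\end{theorem}

For $p<\infty$, the positive part comes from the inequality
\begin{equation}\label{timan}
\omega_n(f)\le \frac c{n^r}\Big(\sum_{k=1}^nk^{rq-1}\E_k(f)^q\Big)^{1/q},\qquad f\in L_p[-1,1],\quad n\in\N,
\end{equation}
which gets stronger as $q$ increases. The next theorem identifies the admissible $q$. The classes $\Cpq$ are introduced in Definition~\ref{defC}, and $s$ is the exponent in \eqref{doub}.

\begin{theorem}\label{thmp}
Let $w$ be a doubling weight and $0<p,q<\infty$. Then \eqref{timan} holds for every $r\in\N$ if and only if
\begin{equation}\label{adm}
q\le\min\{p,1\},\qquad\text{or}\qquad 1<q\le\min\{p,2\}\ \text{ and }\ w\in\Cpq .
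\end{equation}
If \eqref{timan} holds for a single $r$, then $q\le\min\{p,2\}$. If, in addition, $rp>2(s-1)$, then \eqref{adm} holds.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(a)} For $w\in A_\infty$ and any $r$, \eqref{timan} holds exactly when $q\le\min\{p,2\}$.

{\rm(b)} For $p=q=2$, it holds for all $r$ exactly when $w\in A_\infty$.

{\rm(c)} There is a doubling weight for which it fails for all $r\in\N$, $0<p<\infty$ and $q>\min\{p,1\}$.
\end{corollary}

We do not decide whether $w\in\Cpq$ is necessary when $q>1$ and \eqref{timan} is assumed only for one $r$ with $rp\le2(s-1)$.

In the uniform norm, the sharp estimate depends on the weight. For a nonnegative sequence $\e=(\e_k)$, let
\[
\Phi_n(\e):=\sup_{|x|\le1}\ w_n(x)\sum_{j\ge0:\,2^j\le n}\Big(\frac{\rho_n(x)}{\rho_{2^j}(x)}\Big)^r\min_{1\le m\le2^j}\frac{\e_m}{w_m(x)} .
\]

\begin{theorem}\label{thminf}
Let $w$ be a doubling weight, $p=\infty$ and $r,n\in\N$.

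{\rm(a)} If $f\in L_\infty[-1,1]$ and $\E_k(f)\le\e_k$ for $k\le n$, then $\omega_n(f)\le c\,\Phi_n(\e)$.

{\rm(b)} Suppose that $\e_m\le D(k/m)^\beta\e_k$ for all $m\le k$. Then there is $f\in C[-1,1]$ with $\norm f\infty\le\e_1$, $\E_k(f)\le\e_k$ for all $k$, and $\omega_n(f)\ge c\,\Phi_n(\e)$. Here $c$ also depends on $D$ and $\beta$.
\end{theorem}

The inverse inequalities of \cite{k1} for general doubling weights carry an extra factor $(n/k)^{1/p}$, or $n/k$ if $p=\infty$, and their sharpness is left open there. Our results show that the factor can be dropped if $p<\infty$. If $p=\infty$, it can be lowered to $(n/k)^{1-\eta}$, but no power below $1$ serves all doubling weights.

Several related results should be mentioned. Direct and Stechkin type inverse theorems with the weights $w_n$ on the sphere are due to Dai \cite{d1}; see also Dai and Xu \cite{dx}. The case $q=1\le p<\infty$ of \eqref{timan} is their counterpart on the interval. The case $q\le\bar p$ as a whole is a short consequence of polynomial estimates of the kind developed in \cite{mt00,e,d2}. For weights with finitely many zeros and singularities, inverse theorems without loss are proved in \cite{k2}, with a different modulus. The exponent $\min\{p,2\}$, $1<p<\infty$, goes back to M.~F.~Timan \cite{ti}. It is known for algebraic polynomials without a weight \cite{to}, for Jacobi weights \cite{dd}, and for trigonometric polynomials with $A_p$ weights (see \cite{ak}). The main work here lies in the case $q>1$ and in the necessity statements.

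Section~\ref{secw} collects properties of doubling weights, and Section~\ref{secmb} contains pointwise polynomial inequalities. The inverse estimates are proved in Section~\ref{secinv} and their sharpness in Section~\ref{secsharp}. Section~\ref{sectrue} treats approximation with the weight $w$ itself.

\section{Doubling weights and the classes $\Cpq$}\label{secw}

We use the following standard facts (see \cite{mt00}). Neighboring intervals of comparable length have comparable weight, and there are $0<\eta\le1\le s$ such that
\begin{equation}\label{doub}
c\,(|J|/|I|)^s\le w(J)/w(I)\le c\,(|J|/|I|)^\eta,\qquad J\subset I\subset[-1,1].
\end{equation}
Let $B_n(x):=[x-\rho_n(x),x+\rho_n(x)]\cap[-1,1]$, so that $w_n=w(B_n)/\rho_n$. For $m\le n$ we have $(m/n)^2\le\rho_n/\rho_m\le m/n$, and hence
\begin{equation}\label{mn}
w_n\le(n/m)^2w_m,\qquad w_m\le c(n/m)^{2(s-1)}w_n .
\end{equation}
Let $d(x,y):=|\arccos x-\arccos y|$. The conditions $|x-y|\le c\rho_n(x)$ and $d(x,y)\le c/n$ are equivalent up to the value of $c$. By \cite[Lemma 7.1]{mt00}, there is $s_0>0$ such that
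\begin{equation}\label{xy}
\frac{w_n(x)}{w_n(y)}\le c(1+nd(x,y))^{s_0};\qquad\text{also}\quad\frac{\rho_n(x)}{\rho_n(y)}\le1+nd(x,y).
\end{equation}
For $x_i:=\cos(i\pi/n)$ and $x\in I_i:=[x_i,x_{i-1}]$, we have $|I_i|\sim\rho_n(x)$ and $w(I_i)\sim\rho_n(x)w_n(x)$.

\begin{lemma}\label{fub}
If $G,H\ge0$ and $G(x)\le H(u)$ whenever $u\in B_n(x)$, then $\int_{-1}^1Gw_n\le c\int_{-1}^1Hw$. In particular, $\int_Jw_n\le c\,w(J)$ for every interval $J\subset[-1,1]$ on which $\rho_n\le c|J|$.
\end{lemma}

\begin{proof}
Insert the definition of $w_n$ and change the order of integration. By \eqref{xy}, the integral of $1/\rho_n$ over $\{x:u\in B_n(x)\}$ is bounded. For the last claim, take $G=\chi_J$ and use the doubling property.
\end{proof}

Dyadic intervals are the closed intervals obtained from $[-1,0]$ and $[0,1]$ by repeated bisection. We write $\D_j(I)$ for the dyadic subintervals of $I$ of length $2^{-j}|I|$, and $J_\pm$ for the halves of $J$. Let
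\[
a(J):=\frac{|w(J_-)-w(J_+)|}{w(J)} .
\]
By \eqref{doub}, $\sup_Ja(J)<1$.

\begin{definition}\label{defC}
Let $1<q\le p<\infty$, with conjugate exponents $q'$ and $p'$. A doubling weight $w$ is in $\Cpq$ if
\[
\sup_{I\ \rm dyadic}\ \sum_{j=0}^\infty\sigma_j(I)^{q'/p'}<\infty,\quad\text{where}\quad
\sigma_j(I):=\frac1{w(I)}\sum_{J\in\D_j(I)}a(J)^{p'}w(J).
\]
\end{definition}

For $p=q=2$, this is the condition $\sum_{J\subset I}a(J)^2w(J)\le c\,w(I)$. By Buckley's theorem \cite{bu} (see also \cite{fkp} and \cite[Section 2]{br}), a doubling weight satisfies it if and only if it is in dyadic $A_\infty$. For doubling weights, this is the same as being in $A_\infty$.

\begin{lemma}\label{classes}
{\rm(a)} $A_\infty=\mathcal C_{2,2}\subset\Cpq$ whenever $1<q\le\min\{p,2\}$.

{\rm(b)} There is a doubling weight which satisfies \eqref{doub} with $s=3/2$ and belongs to no class $\Cpq$.
\end{lemma}

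\begin{proof}
(a) Since $a\le1$ and $q'\ge\max\{p',2\}$, H\"older's inequality gives $\sigma_j(I)^{q'/p'}\le w(I)^{-1}\sum_{J\in\D_j(I)}a(J)^2w(J)$.

(b) We use a truncated form of Kahane's construction \cite{ka}. Let $K_i:=[4^{-i},2\cdot4^{-i}]$, $i\in\N$, and start from the weight $1$. For every $i$, every $0\le j<i$ and every $J\in\D_{2j}(K_i)$, multiply the weight on the four quarters of $J$ by $1,\frac32,\frac12,1$. Each step preserves the mass of $J$.

Two adjacent $4$-adic intervals of equal length descend from two siblings, or from $[-1,0]$ and $[0,1]$, through outer quarters only. Their masses therefore differ by a factor of at most $3$, and so $w$ is doubling. Each quarter of a $4$-adic interval gets at least $4^{-3/2}$ of its mass, so we may take $s=3/2$. Finally, $\sigma_{2j}(K_i)=4^{-p'}$ for $0\le j<i$, and $i$ is arbitrary.
\end{proof}

\section{Markov--Bernstein type estimates}\label{secmb}

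Estimates such as the following are familiar from \cite{mt00,e,d2}. We prove the form that we need.

\begin{lemma}\label{point}
Let $\nu\ge0$ be an integer, $\ell,A>0$ and $0<p<\infty$. If $P\in\Pi_n$ and $d(x,y)\le A/n$, then
\begin{align}
\rho_n(x)^\nu|P^{(\nu)}(y)|&\le c\sup_{|z|\le1}\frac{|P(z)|}{(1+nd(x,z))^{\ell}},\label{pa}\\
\rho_n(x)^\nu|P^{(\nu)}(y)|&\le c\Big(\int_{-1}^1\frac{|P(z)|^p}{(1+nd(x,z))^{\ell}}\,\frac{dz}{\rho_n(z)}\Big)^{1/p}.\label{pb}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{xy}, we may assume that $y=x=\cos\theta$. Fix $b\in\N$ with $2b\bar p\ge\ell$, and set
\[
\kappa(t):=\Big(\frac{\sin(nt/2)}{n\sin(t/2)}\Big)^{2b},\qquad K(\cos t):=\frac{\kappa(t-\theta)+\kappa(t+\theta)}{1+\kappa(2\theta)} .
\]
Then $K\in\Pi_{bn}$, $K(x)=1$ and $|K(z)|\le c(1+nd(x,z))^{-2b}$.

Apply the classical inequality $\|\rho_n^iQ^{(i)}\|_\infty\le c\|Q\|_\infty$, $Q\in\Pi_{(b+1)n}$, to $K$ and to $PK$. The Leibniz formula and induction on $\nu$ give $\rho_n(x)^\nu|P^{(\nu)}(x)|\le c\|PK\|_\infty$, which proves \eqref{pa}.

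By the same inequality, $|PK|\ge\frac12\|PK\|_\infty$ on an interval of length $c\rho_n(z_0)$ containing a maximum point $z_0$ of $|PK|$. Hence $\|PK\|_\infty^p\le c\int_{-1}^1|PK|^p/\rho_n$, and \eqref{pb} follows.
\end{proof}

For $p<\infty$, define
\[
\M_ng(x):=\Big(\int_{-1}^1\frac{|g(z)|^p}{(1+nd(x,z))^{s_0+3}}\,\frac{dz}{\rho_n(z)}\Big)^{1/p}.
\]
Splitting $[-1,1]$ into the intervals $I_i$ and using \eqref{xy}, we get
\[
\int_{-1}^1\frac{w(x)\,dx}{(1+nd(x,z))^{s_0+3}}\le c\sum_{i=1}^n\frac{\rho_n(z)w_n(z)}{(1+nd(x_i,z))^{2}}\le c\rho_n(z)w_n(z).
\]
Consequently,
\begin{equation}\label{max}
\norm{\M_ng}{p,w}\le c\norm g{p,w_n}.
\end{equation}
The weight on the left does not depend on $n$. This is why no loss occurs for $p<\infty$.

\section{Inverse theorems}\label{secinv}

\subsection{Auxiliary results}

\begin{lemma}\label{mart}
Let $p<\infty$, $1<q\le\min\{p,2\}$ and $w\in\Cpq$. Let $I$ be dyadic and $F_0,\dots,F_N\in C^2(I)$. Suppose that $|F_j|\le y_J|J|$ and $|F_j''|\le y_J/|J|$ on each $J\in\D_j(I)$. Then
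\[
\Big\|\sum_{j=0}^NF_j'\Big\|_{L_p(I),w}\le c\Big(\sum_{j=0}^N\beta_j^q\Big)^{1/q},\quad\text{where}\quad\beta_j^p:=\sum_{J\in\D_j(I)}y_J^pw(J).
\]
\end{lemma}

\begin{proof}
We argue by duality. Let $\norm{\phi}{L_{p'}(I),w}=1$. For dyadic $J\subset I$, put $\mu(J):=\int_J\phi w$, $\phi_J:=\mu(J)/w(J)$, and
\[
e(J):=|\phi_{J_-}-\phi_{J_+}|+a(J)|\phi_J|,\qquad e_k^{p'}:=\sum_{J\in\D_k(I)}e(J)^{p'}w(J).
\]

\emph{Step 1: $\sum_ke_k^{q'}\le c$.} We treat the two terms of $e(J)$ separately. Let $\delta_k$ be the dyadic martingale differences of $\phi$ with respect to $w\,dx$. By doubling, $|\phi_{J_-}-\phi_{J_+}|\le c|\delta_k|$ on $J\in\D_k(I)$. Since $q'\ge\max\{p',2\}$, Minkowski's inequality and Burkholder's square function inequality \cite{bur} give
\[
\Big(\sum_k\norm{\delta_k}{L_{p'}(I),w}^{q'}\Big)^{1/q'}\le\Big\|\Big(\sum_k\delta_k^2\Big)^{1/2}\Big\|_{L_{p'}(I),w}\le c .
\]
For the second term, write
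\[
\sum_{J\in\D_k(I)}a(J)^{p'}|\phi_J|^{p'}w(J)=\int_0^\infty p'\lambda^{p'-1}\sum_{J\in\D_k(I),\ |\phi_J|>\lambda}a(J)^{p'}w(J)\,d\lambda .
\]
Group the intervals in the inner sum by the maximal dyadic $Q\subset I$ with $|\phi_Q|>\lambda$. As $w\in\Cpq$ and $q'/p'\ge1$, the $\ell_{q'/p'}$ norm in $k$ of the inner sum is at most $c\sum_Qw(Q)=c\,w(\{\phi^*>\lambda\})$. Here $\phi^*(x):=\sup_{J\ni x}|\phi_J|$. The $\ell_{q'/p'}$ norm of the left-hand side is thus at most $c\int_I(\phi^*)^{p'}w$, which is bounded by Doob's inequality.

\emph{Step 2: fine scales.} Let $u:=\phi w$, and let $u_k$ equal $\mu(K)/|K|$ on each $K\in\D_k(I)$. Then $u_k\to u$ in $L_1(I)$. On $K$, the function $u_{k+1}-u_k$ has mean zero, and its absolute value is
\[
|\mu(K_-)-\mu(K_+)|/|K|\le c\,e(K)w(K)/|K|.
\]
If $k\ge j$ and $K\subset J\in\D_j(I)$, then the oscillation of $F_j'$ on $K$ is at most $2^{j-k}y_J$. By H\"older's inequality,
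\begin{equation}\label{fine}
\Big|\int_IF_j'(u-u_j)\Big|\le c\beta_j\sum_{k\ge j}2^{j-k}e_k .
\end{equation}

\emph{Step 3: coarse scales.} Let $x$ be an endpoint of an interval in $\D_j(I)$, and choose one such interval $J_x$. Let $\K(x)$ consist of those $K\in\bigcup_{k<j}\D_k(I)$ which have $x$ as an endpoint or midpoint. Put $\Sigma(x):=\sum_{K\in\K(x)}e(K)$.

Suppose that $x$ is the common endpoint of $J=J_x$ and $J'\in\D_j(I)$. Then $\K(x)$ consists of the ancestors of $J$ and $J'$, up to and including the smallest common one. Hence $|\phi_J-\phi_K|\le2\Sigma(x)$ for $K\in\K(x)\cup\{J'\}$. Also, $w(K_\pm)/w(K)$ is one of the numbers $(1\pm a(K))/2$, so $|\log(w(J)/w(J'))|\le c\sum_{\K(x)}a(K)$. Together with $w(J)\sim w(J')$, this yields
\[
|\phi_J|\,|w(J)-w(J')|\le c\,w(J)|\phi_J|\min\Big\{1,\sum_{K\in\K(x)}a(K)\Big\}\le c\,w(J)\Sigma(x).
\]
In the last step we used $|\phi_J|\le2\Sigma(x)+\min_{\K(x)}|\phi_K|$. It follows that $|\mu(J)-\mu(J')|\le c\,w(J_x)\Sigma(x)$. If $x$ is an endpoint of $I$, we have instead $|\mu(J_x)|\le w(J_x)(|\phi_I|+\Sigma(x))$.

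Now integrate $F_j'u_j$ over each interval of $\D_j(I)$ and collect the terms containing $F_j(x)$. Since $|\phi_I|\le w(I)^{-1/p'}$, we obtain from \eqref{doub}, with $\epsilon:=\eta/p'$,
\[
\Big|\int_IF_j'u_j\Big|\le c\beta_j\Big(2^{-\epsilon j}+\Big(\sum_x\Sigma(x)^{p'}w(J_x)\Big)^{1/p'}\Big).
\]
Each $K$ lies in $\K(x)$ for at most three points $x$. Each $\K(x)$ contains at most two intervals $K\in\D_k(I)$, and for these $w(J_x)\le c2^{-\eta(j-k)}w(K)$. By Minkowski's inequality, the last term in the bracket is at most $c\sum_{k<j}2^{-\epsilon(j-k)}e_k$. With \eqref{fine}, this gives
\[
\Big|\int_IF_j'\phi w\Big|\le c\beta_j\Big(2^{-\epsilon j}+\sum_{k\ge0}2^{-\epsilon|j-k|}e_k\Big).
\]
By Step 1 and Young's inequality, the bracket has bounded $\ell_{q'}$ norm in $j$. H\"older's inequality completes the proof.
\end{proof}

Fix a sufficiently large $A=A(r)\ge2\pi$. For a polynomial $P$, let
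\[
R_nP(u):=\rho_n(u)^r\max\{|P^{(r)}(y)|:d(u,y)\le A/n\}.
\]
If $h\le1/n$ and $u\in B_n(x)$, then $|\Delta^r_{h\varphi(x)}(P,x)|\le cR_nP(u)$ by the mean value theorem. So, for $p<\infty$, Lemma~\ref{fub} gives
\begin{equation}\label{omR}
\omega_n(P)\le c\norm{R_nP}{p,w}.
\end{equation}

\begin{lemma}\label{sum}
Let $p<\infty$ and assume \eqref{adm}. If $2^N\le n<2^{N+1}$ and $P=\sum_{j=0}^ND_j$ with $D_j\in\Pi_{2^j}$, then
\[
\norm{R_nP}{p,w}\le\frac c{n^r}\Big(\sum_{j=0}^N2^{jrq}\norm{D_j}{p,w_{2^j}}^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $H_j:=2^{jr}\M_{2^j}D_j$. By \eqref{max}, it suffices to bound $n^r\norm{R_nP}{p,w}$ by $c(\sum_j\norm{H_j}{p,w}^q)^{1/q}$. Inequality \eqref{pb} gives
\[
R_nD_j\le c(\rho_n/\rho_{2^j})^r2^{-jr}H_j\le cn^{-r}H_j .
\]
This settles the case $q\le\bar p$, because $\norm\cdot{p,w}^{\bar p}$ is subadditive.

Let $q>1$. The mean value theorem and \eqref{pb} with $\nu=r+1$ show that
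\[
n^rR_nP\le(n\rho_n)^r|P^{(r)}|+c\sum_{j=0}^N2^{j-N}H_j .
\]
The sum is handled by H\"older's inequality. For the first term, consider the dyadic intervals $I=\pm[1-2^{-i},1-2^{-i-1}]$, $i\ge0$. Put $l:=\min\{\lceil i/2\rceil,N+1\}$, so that $n\rho_n\sim2^{-l}$ on $I$.

If $j<l$, then $\rho_{2^j}\ge4^{-j}$ implies $2^{-lr}|D_j^{(r)}|\le c2^{(j-l)r}H_j$. If $l\le j\le N$, then $\rho_{2^j}\sim2^{-j-l}\sim2^{-(j-l)}|I|$ on $I$. In this case \eqref{pb} shows that $F_{j-l}:=2^{-lr}D_j^{(r-1)}$ satisfies the hypothesis of Lemma~\ref{mart} with $y_J=c\min_JH_j$. Using H\"older's inequality for $j<l$ and Lemma~\ref{mart} for $j\ge l$, we get
\[
\norm{(n\rho_n)^rP^{(r)}}{L_p(I),w}\le c\Big(\sum_{j=0}^N\norm{H_j}{L_p(I),w}^q\Big)^{1/q}.
\]
Raise this to the power $p$, sum over $I$, and apply Minkowski's inequality with the exponent $p/q\ge1$.
\end{proof}

\subsection{Inverse theorem: the case $0<p<\infty$}\label{ssinv}

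\begin{proof}[Proof of sufficiency in Theorems \ref{thmp} and \ref{main}(a)]
Let $P_k\in\Pi_k$ be a best approximation to $f$ with the weight $w_k$, and let $2^N\le n<2^{N+1}$. Put $D_0:=0$ and $D_j:=P_{2^j}-P_{2^{j-1}}$. By \eqref{mn}, $\norm{D_j}{p,w_{2^j}}\le c\E_{2^{j-1}}(f)$. Since $P_1$ is constant, Theorem~\ref{thmA}, \eqref{omR} and Lemma~\ref{sum} give
\[
\omega_n(f)\le c\E_{2^N}(f)+c\,\omega_n\Big(\sum_{j=0}^ND_j\Big)\le\frac c{n^r}\Big(\sum_{j=0}^N2^{jrq}\E_{2^j}(f)^q\Big)^{1/q}.
\]
As $\E_{2^j}(f)\le c\E_k(f)$ for $2^{j-1}<k\le2^j$, we obtain \eqref{timan}. For $\alpha<r$, the implication $\Rightarrow$ in \eqref{equiv} follows from \eqref{timan} with $q=\bar p$. The implication $\Leftarrow$ follows from Theorem~\ref{thmA} for all $\alpha$ and $p$.
\end{proof}

\subsection{Inverse theorem: the case $p=\infty$}

\begin{proof}[Proof of Theorem \ref{thminf}(a)]
Let $P_k$ and $N$ be as above, and fix $h\le1/n$. The idea is to let the choice of approximants depend on the point $x$. Put
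\begin{equation}\label{ej}
e_j=e_j(x):=\min_{1\le m\le2^j}\e_m/w_m(x),
\end{equation}
and let $Q_j:=P_m\in\Pi_{2^j}$ for an index $m$ attaining the minimum. By \eqref{xy},
\[
|f(z)-Q_j(z)|\le\e_m/w_m(z)\le ce_j(1+2^jd(x,z))^{s_0}
\]
for $z$ outside a null set which does not depend on $x$. Hence $|\Delta^r_{h\varphi(x)}(f-Q_N,x)|\le ce_N$ for almost every $x$.

Since $e_j\le e_{j-1}$, inequality \eqref{pa} with $\ell=s_0$ gives $|(Q_j-Q_{j-1})^{(r)}(y)|\le ce_{j-1}\rho_{2^j}(x)^{-r}$ for $d(x,y)\le A/n$. As $Q_0$ is constant, we conclude that
\[
|\Delta^r_{h\varphi(x)}(f,x)|\le c\sum_{j=0}^N\big(\rho_n(x)/\rho_{2^j}(x)\big)^re_j(x)
\]
for almost every $x$. It remains to multiply by $w_n(x)$.
\end{proof}

\section{Sharpness of the inverse theorems}\label{secsharp}

\subsection{Auxiliary results}

\begin{lemma}\label{baire}
Let $0<p\le\infty$. If \eqref{equiv} holds for all $f\in C[-1,1]$, then
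\[
\sup_nn^\alpha\omega_n(f)\le c\big(\norm f\infty+\sup_kk^\alpha\E_k(f)\big),\qquad f\in C[-1,1].
\]
\end{lemma}

\begin{proof}
The continuous functions for which the right-hand side is finite form a quasi-Banach space. On it, the functionals $n^\alpha\omega_n$ are continuous, homogeneous and pointwise bounded, and their $\bar p$th powers are subadditive. Baire's theorem shows that they are uniformly bounded.
\end{proof}

For the rest of this subsection, $p<\infty$. Let $f^{(r-1)}$ be absolutely continuous and $f^{(r)}$ a step function. Then $n^r\Delta^r_{\varphi/n}f\to\varphi^rf^{(r)}$ and $w_n\to2w$ almost everywhere. By Fatou's lemma,
\begin{equation}\label{fatou}
\norm{\varphi^rf^{(r)}}{p,w}\le\liminf_{n\to\infty}n^r\omega_n(f).
\end{equation}

Let $I\subset(-1,1)$ be dyadic, let $\varphi_I$ be the value of $\varphi$ at its center, and put $\nu_j:=2^j\varphi_I/|I|$. Since $\varphi_I^2\ge|I|$, we have $\nu_0\ge1/\varphi_I\ge1$. On $I$, we have $\varphi\sim\varphi_I$, and $\rho_k\sim\varphi_I/k$ for $k\ge\nu_0$.

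A \emph{$(j,M)$-block} is a function $g$ which vanishes outside $I$, is constant inside each interval of $\D_{j+M}(I)$, and satisfies $\int_KgQ=0$ for all $Q\in\Pi_r$ and $K\in\D_j(I)$. Its \emph{primitive} is
\[
F(x):=\frac1{(r-1)!}\int_{-1}^x(x-t)^{r-1}g(t)\,dt .
\]
Its \emph{envelope} $G$ equals $G_K:=\norm g{L_\infty(K)}$ on each $K\in\D_j(I)$, and vanishes outside $I$.

\begin{lemma}\label{block}
For a $(j,M)$-block we have $|F|\le(2^{-j}|I|)^rG$ and
\begin{align}
k^r\E_k(F)&\le\varphi_I^r\,(k/\nu_j)^r\norm G{p,w_k},&&k\ge1,\label{low}\\
k^r\E_k(F)&\le c\,\varphi_I^r\,(\nu_j/k)^{\eta/p}\norm G{p,w},&&k\ge\nu_j,\label{high}
\end{align}
where $c$ may depend on $M$.
\end{lemma}

\begin{proof}
The moment conditions show that $F\chi_K$ is the primitive of $g\chi_K$. This gives the bound on $|F|$, and hence \eqref{low}. If $\nu_j\le k\le r$, then \eqref{high} follows from \eqref{low} and Lemma~\ref{fub}.

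Let $k\ge\nu_j$, $k>r$ and $h\le1/k$. The function $F\chi_K$ is a spline of degree $r$ with knots at $2^M+1$ points $t$. Its difference $\Delta^{r+1}_{h\varphi(x)}$ vanishes unless $|x-t|\le c\rho_k(t)$ for one of these knots, and then it is at most $c(\varphi_I/k)^rG_K$ in absolute value. For each $x$, a bounded number of intervals $K$ contribute. The integral of $w_k$ over such a neighborhood of $t$ is at most $c\,w(B_k(t))\le c(\nu_j/k)^\eta w(K)$. Thus
\[
\omega_\varphi^{r+1}(F,1/k)_{p,w_k}^p\le c(\varphi_I/k)^{rp}(\nu_j/k)^\eta\sum_KG_K^pw(K),
\]
and Theorem~\ref{thmA} with $r+1$ in place of $r$ gives \eqref{high}.
\end{proof}

\begin{lemma}\label{glue}
Let $f=\sum_jF_j$ be a finite sum of primitives of blocks on $I$. Suppose that, for some $\epsilon>0$ and all $j,k$,
\begin{equation}\label{decay}
k^r\E_k(F_j)\le b_j\min\{k/\nu_j,\nu_j/k\}^\epsilon .
\end{equation}
Then $k^r\E_k(f)\le c\max_jb_j$. If \eqref{timan} holds, then also
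\[
\varphi_I^r\norm{f^{(r)}}{p,w}\le c\Big(\sum_jb_j^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
Since $\E_k^{\bar p}$ is subadditive and $\nu_j=2^j\nu_0$, we have
\[
k^r\E_k(f)\le c\max_jb_j\min\{k/\nu_j,\nu_j/k\}^{\epsilon/2}.
\]
This gives the first claim, and also $\sum_kk^{rq-1}\E_k(f)^q\le c\sum_jb_j^q$. Now use \eqref{fatou}.
\end{proof}

\subsection{The case $0<p<\infty$}

Let $I=[0,1/2]$. Define $\tau_j$ on each $K\in\D_j(I)$ as the product of the first $r$ Rademacher functions of $K$, and put $\tau_j:=0$ outside $I$. On $K$, this product is obtained from a characteristic function by $r$ successive differences, so it annihilates $\Pi_r$. Hence $\tau_j$ is a $(j,r)$-block with $|\tau_j|=1$ a.e.\ on $I$.

Since $\int_{-1}^1w_k\le c$, Lemma~\ref{block} shows that the primitive $T_j$ of $\tau_j$ satisfies \eqref{decay} with $b_j=c$. By Khinchin's inequality, the signs in $f_N:=\sum_{j=1}^N\pm T_j$ can be chosen so that
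\begin{equation}\label{khin}
\norm{f_N^{(r)}}{p,w}\ge c\sqrt N .
\end{equation}

\begin{proof}[Proof of necessity in Theorem \ref{main}(a)]
If $\alpha>r$, then $f(x)=x^r$ violates \eqref{equiv}, by \eqref{fatou}. Let $\alpha=r$. Lemmas \ref{block} and \ref{glue} give $\norm{f_N}\infty+\sup_kk^r\E_k(f_N)\le c$. On the other hand, $\sup_nn^r\omega_n(f_N)\ge c\sqrt N$ by \eqref{fatou} and \eqref{khin}. By Lemma~\ref{baire}, \eqref{equiv} fails for some continuous $f$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thmp}]
Assume \eqref{timan} for some $r$.

\emph{Step 1: $q\le\min\{p,2\}$.} Lemma~\ref{glue} and \eqref{khin} give $\sqrt N\le cN^{1/q}$, so $q\le2$.

Next, let $N$ be a power of $2$, and split $[0,1/2]$ into equal intervals $S_1,\dots,S_N$. For large $j_0$, consider the blocks
\[
g_i:=w(S_i)^{-1/p}\chi_{S_i}\tau_{j_0+i},\qquad 1\le i\le N.
\]
Their envelopes satisfy $\norm{G_i}{p,w}=1$. By Lemma~\ref{fub}, $\norm{G_i}{p,w_k}\le c$ for $k\ge N$. For $k<N$, we have $(k/\nu_{j_0})^{r/2}\norm{G_i}{p,w_k}\le1$ once $j_0$ is large enough. So the primitives satisfy \eqref{decay} with bounds $b_{j_0+i}=c$ independent of $N$. Lemma~\ref{glue} gives $N^{1/p}\le cN^{1/q}$, and so $q\le p$.

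\smallskip
From now on, let $q>1$ and $rp>2(s-1)$, and put $t:=q'/p'\ge1$. We show that $w\in\Cpq$. First fix a dyadic $I\subset(-1,1)$, and let $M\ge r$ be an integer to be chosen later.

\emph{Step 2: corrected Haar functions.} For $J\in\D_j(I)$ with $j\ge M$, let $h_J:=\chi_{J_-}-\chi_{J_+}$, and let $K$ be the interval with $J\in\D_M(K)$. When $K$ is rescaled to $[0,1]$, the moments of $h_J$ of order less than $r$ are $O(4^{-M})$, and the zeroth moment vanishes.

A nonzero polynomial from $\Pi_r$ cannot have zero integral over every interval of $\D_r(K)$. Hence there is a function $\gamma_J$, supported on $K$ and constant on the intervals of $\D_r(K)$, which has the same moments as $h_J$ and satisfies $|\gamma_J|\le c4^{-M}$. Put
\[
g_J:=h_J-\gamma_J,\qquad b(J):=\frac1{w(J)}\Big|\int g_Jw\Big| .
\]
Expanding $\gamma_J$, which has mean zero, in Haar functions, we get
\begin{equation}\label{ab}
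a(J)w(J)\le b(J)w(J)+c\,4^{-M}a^*(K)w(K),
\end{equation}
where $a^*(K):=\max\{a(K'):K'\in\D_i(K),\ i<r\}$ and $c$ does not depend on $M$.

\emph{Step 3: a bound for $b(J)$.} Take finitely many nonzero numbers $z_J$, with signs such that $z_J\int g_Jw\ge0$. Put $\beta_j^p:=\sum_{J\in\D_j(I)}|z_J|^pw(J)$. The function $\sum_{J\in\D_j(I)}z_Jg_J$ is a $(j-M,M+1)$-block, and its envelope satisfies $\norm G{p,w}\le c(M)\beta_j$. For $k\le\nu:=\nu_{j-M}$, \eqref{mn} and Lemma~\ref{fub} give
\[
\norm G{p,w_k}\le c(\nu/k)^{2(s-1)/p}\norm G{p,w_{\lceil\nu\rceil}}\le c(\nu/k)^{2(s-1)/p}\norm G{p,w}.
\]
Since $r>2(s-1)/p$, Lemma~\ref{block} yields \eqref{decay} with $b_{j-M}=c(M)\varphi_I^r\beta_j$. By Lemma~\ref{glue} and H\"older's inequality,
\[
\sum_J|z_J|b(J)w(J)=\int_I\Big(\sum_Jz_Jg_J\Big)w\le c(M)\,w(I)^{1/p'}\Big(\sum_j\beta_j^q\Big)^{1/q}.
\]
By duality, the numbers $\tilde\sigma_j:=w(I)^{-1}\sum_{J\in\D_j(I)}b(J)^{p'}w(J)$ satisfy $\sum_{j\ge M}\tilde\sigma_j^{\,t}\le c(M)$.

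\emph{Step 4: passing from $b(J)$ to $a(J)$.} In this step, the constants $c$ and $c_*$ do not depend on $M$. Let $K=K_0\supset K_1\supset\dots\supset K_M=J$ be the dyadic chain from $K$ to $J$. Note that $w(K_{i+1})\ge\frac38w(K_i)$ whenever $a(K_i)<\frac14$.

If $a(K_i)<\frac14$ for all $i<M$, then \eqref{ab} gives $a(J)\le b(J)+c(2/3)^Ma^*(K)$. Therefore
\[
a(J)^{p'}w(J)\le c\,b(J)^{p'}w(J)+c(2/3)^Ma^*(K)^{p'}w(J).
\]
Otherwise, let $i$ be the first index with $a(K_i)\ge\frac14$. Then $w(K)\le(8/3)^iw(K_i)$, so the last term in \eqref{ab} is at most $c(2/3)^M2^{i-M}w(K_i)$. Distinguishing the cases $a(J)\le2b(J)$ and $a(J)>2b(J)$, and using $a(J)\le1$ in the latter, we get
\[
a(J)^{p'}w(J)\le c\,b(J)^{p'}w(J)+c(2/3)^M2^{i-M}a(K_i)^{p'}w(K_i).
\]
Each $K_i$ contains $2^{M-i}$ intervals $J$. Also, $a^*(K)^{p'}w(K)\le c\sum_{i<r}\sum_{K'\in\D_i(K)}a(K')^{p'}w(K')$ by doubling. Summing over $J\in\D_j(I)$, we obtain
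\[
\sigma_j(I)\le c\,\tilde\sigma_j+c_*(2/3)^M\sum_{i=1}^M\sigma_{j-i}(I),\qquad j\ge M .
\]
Choose $M$ so that $c_*M(2/3)^M\le\frac12$. Take the $\ell_t$ norm over $0\le j\le N$, using $\sigma_j(I)\le1$ for $j<M$. The last term is absorbed into the left-hand side, and letting $N\to\infty$ gives $\sum_j\sigma_j(I)^t\le c$.

\emph{Step 5: intervals containing $\pm1$.} For such $I$, let $I^{(l)}\in\D_l(I)$ contain that endpoint, and let $J^{(l)}\subset(-1,1)$ be the other half of $I^{(l-1)}$. Then
\[
w(I)\sigma_j(I)\le w(I^{(j)})+\sum_{l=1}^jw(J^{(l)})\,\sigma_{j-l}(J^{(l)}).
\]
By \eqref{doub} and Step 4, the right-hand side has $\ell_t$ norm at most $c\,w(I)$. Thus $w\in\Cpq$.
\end{proof}

Corollary~\ref{cor} follows from Theorem~\ref{thmp} and Lemma~\ref{classes}. For part (c), note that $2(s-1)=1<rp$ whenever $p>1$.

\subsection{The case $p=\infty$}

\begin{proof}[Proof of Theorem \ref{thminf}(b)]
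Choose $x_0$ at which the expression defining $\Phi_n(\e)$ is at least $\Phi_n(\e)/2$, and let $e_j:=e_j(x_0)$ as in \eqref{ej}. Fix a smooth function $\psi$, supported in $[-2,2]$, with $\psi(t)=t^r$ on $[-1,1]$. Put
\[
\psi_j(x):=\psi\Big(\frac{x-x_0}{\rho_{2^j}(x_0)}\Big),\qquad f:=\sum_{2^j\le n}e_j\psi_j .
\]
Since $|\psi(t)|\le c|t|^r$ and $\rho_{2^{j+1}}\le\rho_{2^j}/2$, we have $\sum_j|\psi_j|\le c$. In particular, $\norm f\infty\le ce_0\le c\e_1$.

Fix $k$. The terms with $2^j>k$ have $e_j\le\e_k/w_k(x_0)$, and $w_k\sim w_k(x_0)$ on their supports. Their sum therefore has norm at most $c\e_k$ with the weight $w_k$.

Now let $m=2^j\le k$, and fix an integer $r_1>|\beta|+2$. For $h\le1/k$, the difference $\Delta^{r_1}_{h\varphi(x)}(\psi_j,x)$ vanishes unless $d(x,x_0)\le c/m$. For such $x$ it is $O((m/k)^{r_1})$, and $w_k(x)\le c(k/m)^2w_m(x_0)$. By Theorem~\ref{thmA} with $r_1$ in place of $r$ (or trivially, if $k<r_1$),
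\[
e_j\E_k(\psi_j)\le c\,\e_m(m/k)^{r_1-2}\le c\,\e_k(m/k)^{r_1-2-\beta}.
\]
Summing over $j$, we conclude that $\E_k(f)\le c\e_k$.

On $B_n(x_0)$, we have $f(x)=(x-x_0)^r\sum_je_j\rho_{2^j}(x_0)^{-r}$. On the middle third of this interval $\varphi\ge c/n$, so $\varphi/n\sim\rho_n(x_0)$ and $w_n\sim w_n(x_0)$ there. Taking $h=c/n$ with $c$ small, we get
\[
\omega_n(f)\ge c\,w_n(x_0)\rho_n(x_0)^r\sum_je_j\rho_{2^j}(x_0)^{-r}\ge c\,\Phi_n(\e).
\]
A constant multiple of $f$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\e_k:=k^{-\alpha}$. By Theorems \ref{thmA} and \ref{thminf} and Lemma~\ref{baire}, \eqref{equiv} holds for all $f$ if and only if $n^\alpha\Phi_n(\e)$ is bounded. This means that, uniformly in $n$ and $x$,
\begin{equation}\label{sumV}
n^\alpha w_n\rho_n^r\sum_{2^j\le n}V_{2^j}^{-1}\le c .
\end{equation}
Since $n^\alpha w_n\rho_n^r\le V_n$, condition \eqref{crit} implies \eqref{sumV}.

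Conversely, assume \eqref{sumV}. Fix $x$ and $n$, and let the maximum in $V_n(x)$ be attained at $k=l$. Then $V_n\le l^\alpha w_l\rho_l^r$, and $V_n/V_{2^j}\le(2^j/n)^r$ for $l<2^j\le n$. So \eqref{sumV} with $l$ in place of $n$ gives $V_n\sum_{2^j\le n}V_{2^j}^{-1}\le C$, where we may take $C>1$.

We now use a standard argument of Bari and Stechkin \cite{bs}. The sums $Z_N:=\sum_{j\le N}V_{2^j}^{-1}$ satisfy $Z_N\le C(Z_N-Z_{N-1})$. Hence, for $j\le N$,
\[
V_{2^j}^{-1}\le Z_j\le(1-1/C)^{N-j}Z_N\le C(1-1/C)^{N-j}V_{2^N}^{-1}.
\]
As $V_n\sim V_m$ for $n\sim m$, this is \eqref{crit}.

It remains to verify the last assertions. By \eqref{doub}, for $m\le l$,
\[
\rho_l^rw_l=\rho_l^{r-1}w(B_l)\le c(m/l)^{r-1+\eta}\rho_m^rw_m .
\]
Let $\epsilon:=r-1+\eta-\alpha>0$, so that $\epsilon<r$, and choose $l$ as above. If $l\le m$, then $V_n\le(m/n)^rV_m$. If $l>m$, then $V_n\le c(l/n)^r(m/l)^\epsilon V_m$. In both cases \eqref{crit} holds.

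At a point $x\in(-1,1)$ where $w_k(x)$ has a finite positive limit, we have $V_n(x)\sim n^{\alpha-r}$, with constants depending on $x$. So \eqref{crit} fails for $\alpha\ge r$. Finally, let $r-1<\alpha<r$ and $w(x)=|x|^{\alpha-r}$. This weight is doubling and $V_n(0)\sim1$, so \eqref{crit} fails.
\end{proof}

\section{Approximation with the weight $w$}\label{sectrue}

Kopotun \cite[Introduction]{k2} asks whether there are matching direct and inverse theorems for a general doubling weight when it is not averaged. Lemma~\ref{sum} gives such theorems for $p<\infty$, provided smoothness is measured by local approximation rather than by differences. Local approximation terms of this kind are used near the singular points of the weight in \cite{mt01,k2}. With $J_i:=I_i\cup I_{i+1}$ and $I_{n+1}:=\emptyset$, let
\[
\Omega_n^r(f)_{p,w}:=\Big(\sum_{i=1}^n\inf_{Q\in\Pi_r}\norm{f-Q}{L_p(J_i),w}^p\Big)^{1/p}.
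\]

\begin{theorem}
Let $w$ be a doubling weight, $r\in\N$, $0<p<\infty$ and $\norm f{p,w}<\infty$. If $q$ satisfies \eqref{adm} and $n\ge r$, then
\[
E_n(f)_{p,w}\le c\,\Omega_n^r(f)_{p,w}\le\frac c{n^r}\Big(\sum_{k=1}^nk^{rq-1}E_k(f)_{p,w}^q\Big)^{1/q}.
\]
In particular, for $0<\alpha<r$,
\[
E_n(f)_{p,w}=O(n^{-\alpha})\iff\Omega_n^r(f)_{p,w}=O(n^{-\alpha}).
\]
\end{theorem}

\begin{proof}
Write $\Omega:=\Omega_n^r(f)_{p,w}$. Let $Q_i$ attain the $i$th infimum, and let $S:=Q_i$ on $I_i$. Then $\norm{f-S}{p,w}\le\Omega$.

Markov's inequality and \eqref{doub} give $w(J)\norm Q{C(J)}^p\le c\int_J|Q|^pw$ for $Q\in\Pi_r$ and any interval $J\subset[-1,1]$. So the numbers $\delta_i:=\norm{Q_i-Q_{i+1}}{C(I_{i+1})}$ satisfy $\sum_{i<n}w(I_i)\delta_i^p\le c\,\Omega^p$. For $x\in I_i$ and $h\le1/n$,
\[
|\Delta^r_{h\varphi(x)}(S,x)|=|\Delta^r_{h\varphi(x)}(S-Q_i,x)|\le c\sum_{|l-i|\le c}\delta_l .
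\]
Hence $\omega_n(S)\le c\,\Omega$. Let $P\in\Pi_n$ be the polynomial provided by Theorem~\ref{thmA} for $S$. Comparing $P$ with its Taylor polynomial from $\Pi_r$ on $I_i$, we get
\[
w(I_i)\norm{Q_i-P}{C(I_i)}^p\le c\int_{I_i}|S-P|^pw_n+c\,w(I_i)|I_i|^{rp}\norm{P^{(r)}}{C(I_i)}^p .
\]
By \eqref{xy} and \eqref{pb} with $\ell=s_0+3+rp$, the last term is at most $c\int_{I_i}(\M_n(\rho_n^rP^{(r)}))^pw$. Summing over $i$ and using \eqref{max}, we obtain $\norm{S-P}{p,w}\le c\,\Omega$. This proves the first inequality.

For the second one, we need the estimate
\begin{equation}\label{mte}
\norm P{p,w_n}\le c\norm P{p,w},\qquad P\in\Pi_n,
\end{equation}
which goes back to \cite{mt00,e}. Here is a short proof. Let $m_i:=\norm P{C(I_i)}$ and $0<\delta<1$. By \eqref{pb} with $\nu=1$, either $m_i\le c\delta\min_{I_i}\M_nP$, or $|P|\ge m_i/2$ on a subinterval of $I_i$ of length $\delta|I_i|$. By \eqref{doub} and \eqref{max},
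\[
\norm P{p,w_n}^p\le c\sum_iw(I_i)m_i^p\le c\,\delta^p\norm P{p,w_n}^p+c(\delta)\norm P{p,w}^p .
\]
Taking $\delta$ small gives \eqref{mte}.

By Taylor's formula, $\Omega\le c\norm{f-P}{p,w}+c\norm{R_nP}{p,w}$ for every polynomial $P$. Now repeat the argument of Section~\ref{ssinv}, with $P_k$ a best approximation with the weight $w$. By \eqref{mte}, $\norm{D_j}{p,w_{2^j}}\le cE_{2^{j-1}}(f)_{p,w}$, and Lemma~\ref{sum} completes the proof.
\end{proof}

\end{document}
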